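\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}

\title{The golden ratio threshold for MMS allocations\\ with additive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n$ agents with additive valuations, let $\mu(n)$ be the largest number of indivisible items for which it is always possible to give every agent her maximin share (MMS). The order of magnitude of $\mu(n)-n$ was recently shown to be logarithmic. We determine its asymptotic value: $\mu(n) = n + (1+o(1))\log_\varphi n$, where $\varphi = \frac{1+\sqrt5}{2}$ is the golden ratio. The threshold is the same for goods and for chores.
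\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided among a set $\agents$ of $n$ agents. Agent $i$ has an {\em additive} valuation $v_i$, meaning that $v_i(X) = \sum_{e \in X} v_i(e)$ for every bundle $X \subseteq \items$. The items are {\em goods} if all values are non-negative, and {\em chores} if all values are non-positive. An allocation $(A_1, \ldots, A_n)$ assigns each item to exactly one agent. The {\em maximin share} of agent $i$~\cite{Bud11} is the value that she can secure by splitting the items into $n$ parts and receiving the worst one:
$$MMS_i = \max_{(P_1, \ldots, P_n)} \min_j v_i(P_j).$$
A bundle $X$ is {\em acceptable} to $i$ if $v_i(X) \ge MMS_i$. In an {\em MMS allocation}, all agents receive acceptable bundles.

Two additive agents can always reach an MMS allocation, by having one of them cut and the other choose. For each $n \ge 3$ there are instances in which no allocation is an MMS allocation~\cite{KPW18}. Such instances must have more items than agents, and a line of work that starts with~\cite{BL16} asks how many more. For $n \ge 3$, let $\mu(n)$ be the largest $m$ such that all additive instances with $n$ agents and at most $m$ items have MMS allocations. There is one such function for goods and one for chores.

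Two recent papers found the order of magnitude of $\mu(n) - n$ for goods. Feige~\cite{Fei26} proved that it is at least $(1.088 - o(1))\log n$, and Ezra and Garbuz~\cite{EG26} proved that it is $O(\log n)$. We prove upper and lower bounds that match asymptotically. Throughout, $\varphi = \frac{1+\sqrt5}{2}$.

\begin{theorem}
\label{thm:main}
For additive valuations, both over goods and over chores,
$$\mu(n) = n + (1+o(1))\log_\varphi n = n + (1.4404\ldots + o(1))\log n.$$
More precisely, the following hold in each of the two settings.
\begin{enumerate}
\item For every sufficiently large $n$, there is an instance with $n$ agents and at most
$$n + \log_\varphi n + O\Big(\frac{\log n \cdot \log\log\log n}{\log\log n}\Big)$$
items that has no MMS allocation. Its item values are integers of absolute value $(\log n)^{O(1)}$.
\item If $c \ge 2$ and $n \ge 64c^3\varphi^c$, then every instance with $n$ agents and $n+c$ items has an MMS allocation, and one can be found in polynomial time. Hence $\mu(n) \ge n + \log_\varphi n - O(\log\log n)$.
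\end{enumerate}
\end{theorem}

The golden ratio comes from a problem in extremal set theory. K\"orner and Simonyi~\cite{KS92} studied families of pairs $(S_j,T_j)$, each consisting of two disjoint subsets of a ground set of size $c$, such that
\begin{equation}
\label{eq:KS}
S_i \not\subseteq S_j \cup T_j \quad \mbox{and} \quad T_i \not\subseteq S_j \cup T_j \qquad \mbox{for all } i \ne j.
\end{equation}
The largest such family has $(\varphi + o(1))^c$ pairs. We show that this problem governs the number of agents in an instance that has $n+c$ items and no MMS allocation.

In one direction, we use cut and choose to extract from the instance one pair of bundles per agent, so that (\ref{eq:KS}) holds with few exceptions. These bundles lie in a ground set of $2c$ items rather than $c$, and an averaging argument shows that the additional items cost only a polynomial factor.

In the other direction, we turn a nearly extremal family into additive valuations. The difficulty is that an additive agent who accepts $S_j$ and $T_j$ also accepts at least one side of every other split of $S_j \cup T_j$. We use $o(c)$ auxiliary items to force the items outside two special bundles to be the complement of one of the sets $S_j \cup T_j$. The unwanted acceptable bundles then become useless.

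\subsection{Related work}

Table~\ref{tab:known} lists bounds on $\mu(n)$ for goods. For chores, Hummel~\cite{Hum23} proved a lower bound of $n + \Omega(\frac{\log n}{\log\log n})$, which Feige~\cite{Fei26} improved to $n + (0.52-o(1))\log n$.

\begin{table}[hbt!]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||l|l|}
\hline
 & lower bound & upper bound \\
\hline\hline
\cite{BL16} & $n+3$ & \\
\hline
\cite{KPW16} & $n+4$ & $3n+O(1)$ \\
\hline
\cite{FST21} & $n+5$ & \\
\hline
\cite{Hum23} & $n + \Omega(\log n/\log\log n)$ & \\
\hline
\cite{Fei26} & $n + (1.088-o(1))\log n$ & \\
\hline
\cite{EG26} & & $n + O(\log n)$ \\
\hline
Theorem~\ref{thm:main} & $n + (1-o(1))\log_\varphi n$ & $n + (1+o(1))\log_\varphi n$ \\
\hline
\end{tabular}
\caption{Bounds on $\mu(n)$ for additive valuations over goods.}
\label{tab:known}
\end{table}

The closest earlier work is~\cite{Fei26}. Its main result is that for general monotone valuations the threshold is $n + \Theta(\log n)$, with leading constant at most~1. Its bound for additive goods already uses cut and choose, to show that the unions $S_j \cup T_j$ form an antichain, and it also shows that these unions contain few of the most valuable items. Our Lemmas~\ref{lem:cut} and~\ref{lem:prefix} play the roles of these two steps. The final count in Section~\ref{sec:existence} is a variant of Tuza's weighted form~\cite{Tuz87} of the set-pair inequality of Bollob\'as~\cite{Bol65}.

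As in~\cite{KPW18, FST21}, the valuations in our negative example are small perturbations of a common valuation. The idea of obtaining (\ref{eq:KS}) from a Fibonacci family (Lemma~\ref{lem:tiling}) goes back to~\cite{KS92}. Forcing numbers to be equal by fixing their sum and their sum of squares is the convexity device of Behrend~\cite{Beh46}. We prove everything that we use.

A separate line of work allows any number of items and asks for approximate MMS allocations. For additive goods, the best approximation ratio tends to~1 as $n$ grows~\cite{FG26a, LLTWZ26}, and is at most $1 - \Omega(\frac{1}{\log n})$~\cite{FG26b}.

\subsection{Notation and preliminaries}

We write $[k] = \{1, \ldots, k\}$, with $[0] = \emptyset$. A logarithm without a subscript has base~2. Parts of a partition may be empty. Adding items of value~0 does not affect the existence of an MMS allocation, so a guarantee for $m$ items applies also to fewer items.

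For the existence proof we use a standard preprocessing step, which leaves only $2c$ items and lets us treat goods and chores together.

\begin{definition}
\label{def:reduced}
Let $1 \le c \le n$. A {\em reduced instance} has $n$ agents and the set of items $K = [2c]$. Each agent $i$ has an additive weight function $w_i$ such that
\begin{enumerate}
\item $1 \ge w_i(1) \ge w_i(2) \ge \cdots \ge w_i(2c) \ge 0$, and
\item $K$ has a partition into $c$ parts, each of $w_i$-weight exactly~1.
\end{enumerate}
In the version for goods, agent $i$ {\em accepts} $X \subseteq K$ if $w_i(X) \ge 1$. In the version for chores, she accepts $X$ if $w_i(X) \le 1$. Otherwise she {\em rejects} $X$. A {\em solution} is a partition of $K$ into $c$ parts, given to $c$ distinct agents, each of whom accepts her part.
\end{definition}

The sorting step in the next proof is from~\cite{BL16} (see~\cite{BK20} for chores).

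\begin{lemma}
\label{lem:reduction}
Fix $1 \le c \le n$, and consider either goods or chores. If every reduced instance has a solution, then every additive instance with $n$ agents and $m = n+c$ items has an MMS allocation.
\end{lemma}

\begin{proof}
If $MMS_i = 0$, then every bundle is acceptable to $i$, and we may replace $v_i$ by the valuation in which every item has value $1$ (for chores, $-1$). So by scaling we may assume that $|MMS_i| = 1$ for all $i$.

For each agent $i$, take a partition into $n$ non-empty parts that attains her MMS. For goods, no part can be empty. For chores, an empty part can be filled with a chore from a part that has two or more. Starting from $|v_i|$, decrease the values of goods, or increase the costs of chores, until each part has weight exactly~1. Call the resulting non-negative weights $w_i$. A bundle of goods of weight at least~1 is acceptable to $i$, and so is a bundle of chores of weight at most~1.

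All weights are at most~1, and at least $n-c$ of the parts are singletons. Let agent $i$ list the items in non-increasing order of weight, beginning with $n-c$ of these singletons. Her other $c$ parts then partition the last $2c$ positions of her list. Viewing the positions as items, the last $2c$ positions form a reduced instance. Take a solution for it, and give each of the other $n-c$ agents one of the first $n-c$ positions, which has weight~1 for her.

It remains to replace positions by items. For goods, go over $p = 1, \ldots, m$, and let the owner of position $p$ take her heaviest remaining item. Only $p-1$ items are gone, so this item weighs at least as much as the $p$th item on her list. For chores, go over $p = m, \ldots, 1$, and let the owner take her lightest remaining item. Only $m-p$ items are gone, so it weighs at most as much as the $p$th item on her list. In both cases, all bundles are acceptable.
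\end{proof}

\section{Proofs for the main theorem}

Section~\ref{sec:negative} proves the first part of Theorem~\ref{thm:main}, and Section~\ref{sec:existence} proves the second part.

\subsection{Negative examples}
\label{sec:negative}

Fix positive integers $k$ and $\ell$, and let $s = k + 2\ell$. A {\em tiling} is a way of covering a strip with positions $1, \ldots, s$ by $k$ squares and $\ell$ dominoes. There are $\binom{k+\ell}{\ell}$ tilings. A tiling $\pi$ partitions $[s]$ into three sets: $R(\pi)$ consists of the squares, $S(\pi)$ of the left halves of the dominoes, and $T(\pi)$ of the right halves. Let $\sigma(\pi) = \sum_{x \in R(\pi)} x$. See Table~\ref{tab:tilings}.

\begin{table}[hbt!]
\centering
\begin{tabular}{|c|c|c|c||c|}
\hline
1 & 2 & 3 & 4 & $\sigma$ \\
\hline\hline
$R$ & $R$ & $S$ & $T$ & 3 \\
\hline
$R$ & $S$ & $T$ & $R$ & 5 \\
\hline
$S$ & $T$ & $R$ & $R$ & 7 \\
\hline
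\end{tabular}
\caption{The three tilings with $k=2$ and $\ell=1$.}
\label{tab:tilings}
\end{table}

\begin{lemma}
\label{lem:tiling}
Let $\pi \ne \pi'$ be tilings. If $S(\pi) \cap R(\pi') = \emptyset$, then $\sigma(\pi) < \sigma(\pi')$. If $T(\pi) \cap R(\pi') = \emptyset$, then $\sigma(\pi) > \sigma(\pi')$.
\end{lemma}

\begin{proof}
Let $r_1 < \cdots < r_k$ and $r'_1 < \cdots < r'_k$ be the squares of $\pi$ and of $\pi'$, and put $r_0 = r'_0 = 0$. The $i$th square is preceded by $i-1$ squares and some dominoes, so $r_i \equiv r'_i \equiv i \pmod 2$.

Suppose that $S(\pi) \cap R(\pi') = \emptyset$. We claim that $r_i \le r'_i$ for all $i$. Otherwise, the first $i$ with $r'_i < r_i$ satisfies
$$r_{i-1} \le r'_{i-1} < r'_i < r_i.$$
In $\pi$, the positions strictly between $r_{i-1}$ and $r_i$ are covered by dominoes, and those at odd distance from $r_{i-1}$ are left halves. As $r'_i - r_{i-1}$ is odd, we get $r'_i \in S(\pi)$, a contradiction. A tiling is determined by its squares, so one of the inequalities $r_i \le r'_i$ is strict, and $\sigma(\pi) < \sigma(\pi')$.

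For the second statement, reflect the strip. This exchanges left and right halves, and replaces $\sigma$ by $k(s+1) - \sigma$.
\end{proof}

Now take $t$ strips and a set $\Pi$ of $t$ distinct tilings. A {\em cell} is a pair $(b,x) \in [t] \times [s]$, that is, position $x$ of strip $b$. An {\em arrangement} is a bijection $f: [t] \to \Pi$, which places tiling $f(b)$ on strip $b$. It partitions the cells into the set
$$R_f = \{(b,x) : x \in R(f(b))\}$$
and the similarly defined sets $S_f$ and $T_f$. Note that $|S_f| = |T_f| = \ell t$.

\begin{lemma}
\label{lem:arrangement}
Let $f$ and $g$ be arrangements. If $S_f \cap R_g = \emptyset$ or $T_f \cap R_g = \emptyset$, then $f = g$.
\end{lemma}

\begin{proof}
If $S_f \cap R_g = \emptyset$, then Lemma~\ref{lem:tiling} gives $\sigma(f(b)) \le \sigma(g(b))$ for every $b$, with equality only if $f(b) = g(b)$. Summed over $b$, both sides equal $\sum_{\pi \in \Pi} \sigma(\pi)$. Hence $f = g$. The other case is the same, with the inequalities reversed.
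\end{proof}

Thus the $t!$ pairs $(S_f,T_f)$ satisfy (\ref{eq:KS}). We now turn them into agents.

\begin{theorem}
\label{thm:negative}
Let $t \le \binom{k+\ell}{\ell}$, $s = k+2\ell$, and $t+2 \le n \le t!$. Both for goods and for chores, there is an additive instance with $n$ agents and $n + t(s+1)$ items that has no MMS allocation. Its item values are integers of absolute value $(t2^s)^{O(1)}$.
\end{theorem}

\begin{proof}
Fix $\Pi$ as above, and assign distinct arrangements $f_1, \ldots, f_n$ to the agents. There are three kinds of items:
\begin{itemize}
\item the $ts$ cells;
\item $t$ {\em tags}, one tag $z_\pi$ for each $\pi \in \Pi$;
\item $n$ {\em anchors}, namely $a_1, \ldots, a_t$, two special anchors $a_S$ and $a_T$, and $n-t-2$ {\em plain} anchors.
\end{itemize}
For an arrangement $f$, let $P_f$ be the partition of the items into the following $n$ parts: $\{a_S\} \cup S_f$, $\{a_T\} \cup T_f$, a singleton for each plain anchor, and for each $b \in [t]$ the part
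$$\{a_b, z_{f(b)}\} \cup \{(b,x) : x \in R(f(b))\}.$$

\medskip\noindent{\bf Signatures.}
Each item $e$ gets a {\em signature} $L(e) \in \mathbb{Z}^6$, and the signature of a bundle is the sum of the signatures of its items. With $\tau = (1,0,0,0,0,0)$, we set
\begin{align*}
L((b,x)) &= (0,\ 0,\ 1,\ b,\ b^2,\ 2^x), \\
L(z_\pi) &= \Big(0,\ 1,\ 0,\ 0,\ 0,\ -\sum_{x \in R(\pi)} 2^x\Big), \\
L(a_b) &= (1,\ -1,\ -k,\ -kb,\ -kb^2,\ 0), \\
L(a_S) &= \tau - L(S_f), \qquad L(a_T) = \tau - L(T_f),
\end{align*}
and every plain anchor has signature $\tau$. The vectors $L(S_f)$ and $L(T_f)$ do not depend on $f$. For coordinates 3, 4 and 5, this is because each strip contributes exactly $\ell$ cells. For coordinate~6, it is because each tiling in $\Pi$ is used exactly once.

Every part of every $P_f$ has signature $\tau$. The next claim is a partial converse.

\begin{claim}
\label{cl:rigid}
Suppose that the items are partitioned into $n$ bundles, each of signature $\tau$. Then there is an arrangement $g$ such that two of the bundles are $\{a_S\} \cup X$ and $\{a_T\} \cup Y$, where $X \cup Y = S_g \cup T_g$ and $|X| = |Y| = \ell t$.
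\end{claim}

\begin{proof}
By coordinate~1, each bundle has exactly one anchor. By coordinate~2, the bundles of $a_1, \ldots, a_t$ have one tag each, and the others have none. Define $g$ by letting $z_{g(b)}$ be the tag in the bundle of $a_b$. Then $g$ is a bijection. By coordinate~3, the bundle of $a_b$ has $k$ cells, the bundles of $a_S$ and $a_T$ have $\ell t$ cells each, and the others have none.

Let $(b_1,x_1), \ldots, (b_k,x_k)$ be the cells in the bundle of $a_b$. Coordinates 4 and~5 give $\sum_r b_r = kb$ and $\sum_r b_r^2 = kb^2$, so $\sum_r (b_r - b)^2 = 0$. Hence all these cells are in strip $b$, and in particular the $x_r$ are distinct. By coordinate~6 and uniqueness of binary expansions, $\{x_1, \ldots, x_k\} = R(g(b))$. So the cells in the bundles of $a_1, \ldots, a_t$ are exactly those of $R_g$, and $S_g \cup T_g$ is left for $a_S$ and $a_T$.
\end{proof}

\noindent{\bf The common valuation.}
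Let $Q$ be one more than the sum, over all items, of the absolute values of the entries in coordinates $2, \ldots, 6$. Plain anchors contribute nothing to this sum, so $Q \le (t2^s)^{O(1)}$. Define
$$u(e) = \sum_{r=1}^6 L_r(e)\, Q^{6-r}.$$
The first non-zero entry of each $L(e)$ is~1, and the absolute values of the later entries add up to less than $Q$. Hence $u(e)$ is a positive integer. Moreover, for every bundle $A$,
\begin{equation}
\label{eq:digits}
u(A) = Q^5 \quad \mbox{if and only if} \quad L(A) = \tau.
\end{equation}
Indeed, coordinates $2, \ldots, 6$ of $L(A) - \tau$ have absolute value less than $Q$. If $u(A) = Q^5$, then reducing modulo $Q, Q^2, \ldots, Q^5$ shows in turn that coordinates $6, 5, \ldots, 2$ vanish, and then so does coordinate~1.

\medskip\noindent{\bf The valuations of the agents.}
For agent $i$, define an additive perturbation $\delta_i$ by
$$\delta_i(e) = \begin{cases}
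1 & \mbox{if } e \in S_{f_i}, \\
-\ell t & \mbox{if } e \in R_{f_i} \mbox{ or } e = a_S, \\
k\ell t & \mbox{if } e \in \{a_1, \ldots, a_t\}, \\
0 & \mbox{otherwise.}
\end{cases}$$
Then $\delta_i$ sums to zero on every part of $P_{f_i}$. Let $D = 2\ell t(kt+1) + 1$, which exceeds $\sum_e |\delta_i(e)|$. Let $\varepsilon = 1$ for goods and $\varepsilon = -1$ for chores, and set
$$v_i = \varepsilon D u + \delta_i.$$
All item values are integers of sign $\varepsilon$ and of absolute value $(t2^s)^{O(1)}$. The $n$ parts of $P_{f_i}$ all have value $\varepsilon D Q^5$ for agent $i$. The worst part of a partition is never better than the average part, so $MMS_i = \varepsilon D Q^5$.

\medskip\noindent{\bf There is no MMS allocation.}
Suppose that $(A_1, \ldots, A_n)$ is one. Then for every $i$,
$$\varepsilon D\,(u(A_i) - Q^5) + \delta_i(A_i) \ge 0.$$
As $u$ is integer valued and $|\delta_i(A_i)| < D$, we get $\varepsilon(u(A_i) - Q^5) \ge 0$. These $n$ quantities add up to zero, because $u(\items) = nQ^5$. So $u(A_i) = Q^5$ and $\delta_i(A_i) \ge 0$ for every $i$.

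By (\ref{eq:digits}), Claim~\ref{cl:rigid} applies. Let $g$, $X$ and $Y$ be as in the claim, and let $i \ne j$ be the agents with $A_i = \{a_S\} \cup X$ and $A_j = \{a_T\} \cup Y$.

The inequality $\delta_i(A_i) \ge 0$ says that $\delta_i(X) \ge \ell t = |X|$, which forces $X = S_{f_i}$. As $X$ is disjoint from $R_g$, Lemma~\ref{lem:arrangement} gives $g = f_i$. Consequently $Y = T_{f_i}$.

If $Y$ contained a cell of $R_{f_j}$, we would have $\delta_j(A_j) \le -\ell t + (\ell t - 1) < 0$. So $T_{f_i} \cap R_{f_j} = \emptyset$, and Lemma~\ref{lem:arrangement} gives $f_i = f_j$. This contradicts $i \ne j$.
\end{proof}

We now choose the parameters.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Given a large $n$, let $t$ be the least integer with $t! \ge n$. Then $t = O(\frac{\log n}{\log\log n})$, so $t + 2 \le n$. As $n > (t-1)!$, we also have
$$t \log_\varphi t \le \log_\varphi n + O(t).$$

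The number of ways of covering a strip of length $s$ by any numbers of squares and dominoes satisfies the Fibonacci recurrence, with initial values 1 and 2 for $s = 1, 2$. By induction it is at least $\varphi^{s-1}$. There are at most $s$ possibilities for the number of dominoes, so some $k$ and $\ell$ with $k + 2\ell = s$ satisfy $\binom{k+\ell}{\ell} \ge \varphi^{s-1}/s$. Take the least $s$ with $\varphi^{s-1}/s \ge t$, and such $k$ and $\ell$. They are positive because $t \ge 2$, and $s = \log_\varphi t + O(\log\log t)$.

In the instance of Theorem~\ref{thm:negative}, the number of items exceeds $n$ by
$$t(s+1) = t\log_\varphi t + O(t \log\log t) \le \log_\varphi n + O\Big(\frac{\log n \cdot \log\log\log n}{\log\log n}\Big).$$
Since $s = O(\log t)$, the item values have absolute value $t^{O(1)} \le (\log n)^{O(1)}$.
\end{proof}

\subsection{Existence of MMS allocations}
\label{sec:existence}

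By Lemma~\ref{lem:reduction}, the existence statement in Theorem~\ref{thm:main} follows from the next theorem.

\begin{theorem}
\label{thm:existence}
If $c \ge 2$ and $n \ge 64c^3\varphi^c$, then every reduced instance, over goods or over chores, has a solution.
\end{theorem}

Fix a reduced instance with such $n$ and $c$. We derive a contradiction from the following assumption.

\begin{assumption}
\label{ass:none}
The reduced instance has no solution.
\end{assumption}

For an agent $j$, a {\em $j$-division} is a partition of $K$ into $c$ parts, each given to an agent who accepts it, such that no agent other than $j$ gets more than one part. A $j$-division exists, since $j$ can take all parts of her own partition from Definition~\ref{def:reduced}.

For each $j$, fix a $j$-division in which $j$ gets as few parts as possible. By Assumption~\ref{ass:none}, she gets at least two. Let $S_j$ and $T_j$ be two of her parts, and let $U_j = S_j \cup T_j$. Let $C_j$ be the set of agents other than $j$ who get a part in this division. Then $|C_j| \le c-2$.

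The next lemma shows that (\ref{eq:KS}) holds for all but a few pairs of agents.

\begin{lemma}
\label{lem:cut}
Let $i \ne j$ be agents with $i \notin C_j$.
\begin{enumerate}
\item Agent $i$ rejects both $S_j$ and $T_j$.
\item If in addition $j \notin C_i$, then $S_i \not\subseteq U_j$ and $T_i \not\subseteq U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ accepted $S_j$ or $T_j$, then moving that part from $j$ to $i$ would give a $j$-division in which $j$ has fewer parts. This proves the first statement.

For the second, suppose that $X \in \{S_i, T_i\}$ is contained in $U_j$. Agent $i$ accepts $X$. Agent $j$ rejects $X$, by the first statement with the roles exchanged. It follows that $j$ accepts $U_j \setminus X$. For goods, this is because $w_j(U_j) \ge 2$ and $w_j(X) < 1$. For chores, it is because $w_j(U_j) \le 2$ and $w_j(X) > 1$. Now replace the two parts $S_j$ and $T_j$ by $X$, given to $i$, and $U_j \setminus X$, given to $j$. Again we get a $j$-division in which $j$ has fewer parts, a contradiction.
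\end{proof}

\begin{lemma}
\label{lem:overlap}
For every $Z \subseteq K$, at most $2c-3$ agents $j$ satisfy $S_j \subseteq Z \subseteq U_j$, and at most $2c-3$ agents $j$ satisfy $T_j \subseteq Z \subseteq U_j$.
\end{lemma}

\begin{proof}
Let $J$ be the set of agents $j$ with $S_j \subseteq Z \subseteq U_j$. Any two distinct $i,j \in J$ satisfy $S_i \subseteq U_j$, so by Lemma~\ref{lem:cut}, either $i \in C_j$ or $j \in C_i$. Hence $\binom{|J|}{2} \le (c-2)|J|$, which gives $|J| \le 2c-3$. The proof for the sets $T_j$ is the same.
\end{proof}

Lemma~\ref{lem:overlap} alone would bound $n$ by roughly $\varphi^{|K|} = \varphi^{2c}$. To halve the exponent, we find a prefix of $K$ that is long relative to the number of items that $U_j$ has in it.

\begin{lemma}
\label{lem:prefix}
For every agent $j$ there is $h \in \{0, 1, \ldots, 2c\}$ such that
\begin{equation}
\label{eq:prefix}
\varphi^{h} \cdot c^{-|U_j \cap [h]|/2} \ge \frac{\varphi^c}{c}.
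\end{equation}
\end{lemma}

\begin{proof}
Some agent $i$ has $w_i(U_j) \le 2$. For chores, take $i = j$. For goods, take any $i \notin C_j \cup \{j\}$, which exists because $n \ge c$, and apply the first statement of Lemma~\ref{lem:cut}.

Choose $\theta$ uniformly at random in $(0,1]$. As $w_i$ is non-increasing, the items $e$ with $w_i(e) \ge \theta$ form a prefix $[h]$. Item $e$ belongs to this prefix with probability $w_i(e)$. Therefore
$$\mathbb{E}[h] = w_i(K) = c \qquad \mbox{and} \qquad \mathbb{E}\big[|U_j \cap [h]|\big] = w_i(U_j) \le 2.$$
So the logarithm of the left hand side of (\ref{eq:prefix}) has expectation at least $c\log\varphi - \log c$, and some outcome satisfies (\ref{eq:prefix}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $h \in \{0, \ldots, 2c\}$, and let $\agents_h$ be the set of agents $j$ for which (\ref{eq:prefix}) holds with this $h$. Form a random set $Z \subseteq K$ by including each item $e$ independently with probability
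$$p_e = \begin{cases} 1/c & \mbox{if } e \le h, \\ 1/\varphi^2 & \mbox{if } e > h. \end{cases}$$
For $j \in \agents_h$, let $\alpha_j = \Pr[S_j \subseteq Z \subseteq U_j]$ and $\beta_j = \Pr[T_j \subseteq Z \subseteq U_j]$. By Lemma~\ref{lem:overlap},
\begin{equation}
\label{eq:sum}
\sum_{j \in \agents_h} \sqrt{\alpha_j\beta_j} \le \sum_{j \in \agents_h} \frac{\alpha_j + \beta_j}{2} \le 2c-3.
\end{equation}
On the other hand, $S_j$ and $T_j$ partition $U_j$, so
$$\sqrt{\alpha_j\beta_j} = \prod_{e \in U_j} \sqrt{p_e} \prod_{e \in K \setminus U_j} (1-p_e).$$
Since $1 - 1/\varphi^2 = 1/\varphi$, each item $e > h$ contributes the factor $1/\varphi$, whether or not it belongs to $U_j$. The items of $[h] \setminus U_j$ together contribute at least $(1 - \frac1c)^{2c} \ge \frac{1}{16}$. Using (\ref{eq:prefix}), we get
$$\sqrt{\alpha_j\beta_j} \ge \frac{1}{16} \cdot c^{-|U_j \cap [h]|/2} \cdot \varphi^{h-2c} \ge \frac{1}{16c\,\varphi^c}.$$
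Together with (\ref{eq:sum}), this gives $|\agents_h| \le 16c(2c-3)\varphi^c$. By Lemma~\ref{lem:prefix}, the $2c+1$ sets $\agents_h$ cover all agents. Hence
$$n \le 16c(2c+1)(2c-3)\varphi^c < 64c^3\varphi^c,$$
contrary to the hypothesis. So Assumption~\ref{ass:none} is false.
\end{proof}

It remains to verify the running time claimed in Theorem~\ref{thm:main}. The hypothesis gives $9^c \le n^5$, so we can afford to enumerate all pairs of disjoint subsets of a set of $2c$ items.

Each agent $i$ has an optimal partition in which her $n-c$ items of largest absolute value are singletons. To see this, take an optimal partition with non-empty parts, and mark $n-c$ singletons in it. While some marked singleton $\{e\}$ is not among these top items, exchange $e$ with an unmarked top item $e'$. For goods, both affected parts now have value at least $v_i(e) \ge MMS_i$. For chores, $\{e'\}$ is acceptable, as is every singleton, and the other part does not get worse. An optimal partition can therefore be found by dynamic programming over the subsets of her other $2c$ items.

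Given these partitions, the reduction of Lemma~\ref{lem:reduction} takes polynomial time. To solve the reduced instance, determine for every $i \le n$, $r \le c$ and $Z \subseteq K$ whether $Z$ can be split into $r$ parts that are accepted by $r$ distinct agents among the first $i$. This dynamic program has $O(nc \cdot 9^c)$ steps. The proof of Theorem~\ref{thm:main} is now complete.

\section{Discussion}

Theorem~\ref{thm:main} can also be read in the other direction, as in~\cite{Hum23}. Let $n_c$ be the least number such that, for all $n \ge n_c$, every additive instance with $n$ agents and $n+c$ items has an MMS allocation. Then $n_c = (\varphi + o(1))^c$. The same threshold holds for the larger class of valuations that are non-decreasing functions of additive ones, such as budget-additive valuations. The reason is that an MMS allocation for the underlying additive valuations remains an MMS allocation after such a transformation.

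In our negative examples, every allocation leaves some agent short of her MMS by a fraction of at least $(\log n)^{-O(1)}$. Thus the leading term of the threshold does not change if one tolerates a relative error of, say, $n^{-0.01}$.

We have determined only the leading term of $\mu(n) - n$. The difference $\mu(n) - n - \log_\varphi n$ is at least $-O(\log\log n)$ and at most $o(\log n)$, and we do not know its true order. The construction loses in two places: it spends one tag per strip, and it uses a restricted collection of tilings. It remains open whether these losses can be avoided, so that $n_c$ equals $\varphi^c$ up to a factor polynomial in $c$.

\end{document}
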